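\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textnormal{(\theenumi)}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}%
  \lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\newcommand{\ind}{\mathop{\mathpalette\Ind{}}}
\DeclareMathOperator{\tp}{tp}
\newcommand{\NTP}{\mathrm{NTP}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\M}{\mathbb{M}}

\begin{document}

\title{A short proof of the independence theorem for NTP$_2$ theories}
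\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the chain condition and the independence theorem of Ben Yaacov and Chernikov, over an arbitrary extension base in an $\NTP_2$ theory.
  It starts from the definition of $\NTP_2$ and uses only facts about forking and invariant types that hold in every theory.

  The broom lemma is replaced by an application of the finite Ramsey theorem, and array dividing by the pigeonhole principle.
  The equality of forking and dividing is not assumed, and comes out as a special case.
\end{abstract}

\maketitle

\section*{Introduction}

Shelah's class of $\NTP_2$ theories \cite{She80} contains the simple theories and the NIP theories.
Forking in this class is governed by two results, both valid over extension bases.
Chernikov and Kaplan \cite{CK12} proved that forking equals dividing.
Ben Yaacov and Chernikov \cite{BC14} then proved that forking satisfies the chain condition, and derived from it an independence theorem (Theorem~\ref{thm:independence} below).

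The existing proof of the independence theorem has two layers.
The first, from \cite{CK12}, shows that dividing is witnessed by some invariant Morley sequence, and feeds this into the broom lemma to show that forking formulas quasi-divide.
This gives strictly invariant types, Kim's lemma and the equality of forking and dividing, which is then transferred from models to extension bases.
Adler \cite{Adl14} shortened this layer by simplifying the broom lemma (see also \cite[Theorem~5.49]{Sim15}).
The second layer, from \cite{BC14}, shows that dividing equals array dividing, extracts an indiscernible array from a universal Morley sequence to obtain the chain condition over models, and makes another transfer to extension bases.
Simon's stronger amalgamation theorem \cite{Sim17} takes the results of both layers as input.

Here we shorten both layers, and quote no result about $\NTP_2$ theories.

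In Section~\ref{sec:quasi} we show that forking implies quasi-dividing.
If it did not, we could build a $\TP_2$ array one row at a time, using Ramsey's theorem to choose the formula for the next row.
This works directly over an extension base, and needs no invariant types and no form of the broom lemma.

Section~\ref{sec:chain} contains the proof of the chain condition.
We use types that are invariant over a model but strict over the given extension base, so there is nothing to transfer afterwards.
A single lemma on Morley sequences (Lemma~\ref{lem:rows}) is applied twice, first to get Kim's lemma and then to get the chain condition.
No indiscernible arrays occur.

In Section~\ref{sec:independence} we deduce the independence theorem, in the same way as \cite{BC14}.

To our knowledge the proofs of Proposition~\ref{prp:quasi} and Theorem~\ref{thm:chain} are new.
The remaining steps adapt arguments of \cite{CK12} and \cite{BC14}.
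They are written out in full, and their sources are given in the remarks.

\subsection*{Preliminaries}

Let $T$ be a complete theory in a language $L$, with monster model $\M$.
Sets, models and tuples are small, and tuples may be infinite.
The notation $a\ind_C b$ means that $\tp(a/Cb)$ does not fork over $C$.
A set $A$ is an \emph{extension base} if no type over $A$ forks over $A$.
A formula $\psi(x,d)$ \emph{$k$-divides} over $A$ if $\{\psi(x,d_j)\}_{j<\omega}$ is $k$-inconsistent for some $A$-indiscernible sequence $(d_j)_{j<\omega}$ with $d_0=d$.

Let $q$ be a global type invariant over a model $M$, and let $B\supseteq M$.
A \emph{Morley sequence of $q$ over $B$} is a sequence $(e_i)$ with $e_i\vDash q|_{Be_{<i}}$ for all $i$.

The following facts are standard, see \cite[Section~2]{CK12} and \cite[Chapters 2 and 5]{Sim15}.

\begin{fct}
  \label{fct:basic}
  Let $T$ be any theory and $M$ a model.
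  \begin{enumerate}
  \item \label{it:ext}
    A partial type over $B\supseteq C$ which does not fork over $C$ has a realization $a$ with $a\ind_C B$.
  \item \label{it:base}
    If $a\ind_C bd$, then $a\ind_{Cb}d$.
  \item \label{it:indisc}
    If $a\ind_C b$ and $I$ is a $C$-indiscernible sequence starting with $b$, then some $I'\equiv_{Cb}I$ is indiscernible over $Ca$.
  \item \label{it:inv}
    Every type over $M$ has a global $M$-invariant extension.
    The $M$-invariant types form a closed subset of $S_y(\M)$, of size at most $2^{2^{|M|+|T|}}$ when $y$ is finite.
  \item \label{it:morley}
    Let $q$ be a global $M$-invariant type.
    Its Morley sequences over $B\supseteq M$ are $B$-indiscernible.
    For each $r<\omega$ there is a global $M$-invariant type $q^{(r)}$ such that, for every $B\supseteq M$, the realizations of $q^{(r)}|_B$ are exactly the Morley sequences of $q$ over $B$ of length $r$.
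  \end{enumerate}
\end{fct}

\begin{dfn}
  A \emph{path} through an array of formulas is a choice of one formula from each row.
  The theory $T$ is $\NTP_2$ if for no $\psi(x,y)\in L$ and $k<\omega$ is there an $\omega\times\omega$ array of instances of $\psi$ with $k$-inconsistent rows and consistent paths.
  In that case, by compactness, for each $\psi$ and $k$ there is a number $n(\psi,k)$ such that no array with these properties has at least $n(\psi,k)$ rows and at least $n(\psi,k)$ columns.
\end{dfn}

\emph{From now on $T$ is $\NTP_2$ and $A$ is an extension base.}

\section{Quasi-dividing}
\label{sec:quasi}

We need Ramsey's theorem in its product form: given $n,m,w<\omega$, there is $W<\omega$ such that every colouring of $\{0,\dots,W-1\}^n$ in $m$ colours is constant on a product of $n$ sets of size $w$.
To see this, take a set of size $nw$ which is homogeneous for increasing $n$-tuples, and cut it into $n$ consecutive blocks.

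\begin{prp}
  \label{prp:quasi}
  If $\chi(x,e)$ forks over $A$, then it quasi-divides over $A$.
  That is, the set $\Sigma(x)=\{\chi(x,e') : e'\equiv_A e\}$ is inconsistent.
\end{prp}

\begin{proof}
  Write $\chi(x,e)\vdash\bigvee_{l<m}\psi_l(x,d_l)$, where each $\psi_l(x,d_l)$ $k$-divides over $A$, and suppose that $\Sigma$ is consistent.
  Call an array of formulas \emph{good} if:
  \begin{itemize}
  \item each row is $k$-inconsistent and consists of instances of a single $\psi_l$, which may depend on the row;
  \item each path is consistent with $\Sigma$.
  \end{itemize}
  Automorphisms over $A$ preserve $\Sigma$, so they preserve goodness.
  We show by induction on $n$ that there are good $n\times w$ arrays for all $w<\omega$.
  The case $n=0$ is the consistency of $\Sigma$.

  Given $n$ and $w$, let $W$ be as in Ramsey's theorem.
  Take a good $n\times W$ array, and let $b$ list its parameters.
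  Since $A$ is an extension base, Fact~\ref{fct:basic}(\ref{it:ext}) lets us move the array over $A$ so that $b\ind_A d_0\dots d_{m-1}$.
  As $\chi(x,e)\in\Sigma$, each path is consistent with $\Sigma\cup\{\psi_l(x,d_l)\}$ for some $l<m$; colour the path by such an $l$.
  Shorten the rows to length $w$ so that all the remaining paths have the same colour $l$.

  By Fact~\ref{fct:basic}(\ref{it:indisc}), there is an $Ab$-indiscernible sequence $(d^j)_{j<\omega}$ with $d^0=d_l$ along which $\psi_l$ is $k$-inconsistent.
  An automorphism over $Ab$ taking $d_l$ to $d^j$ preserves $\Sigma$ and fixes every path.
  So every remaining path is consistent with $\Sigma\cup\{\psi_l(x,d^j)\}$, for every $j$.
  Adding the row $(\psi_l(x,d^j))_{j<w}$ therefore gives a good $(n+1)\times w$ array.

  Finally, let $w=\max_{l<m}n(\psi_l,k)$.
  In a good $mw\times w$ array some $\psi_l$ occupies at least $w$ rows, contradicting the choice of $n(\psi_l,k)$.
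\end{proof}

\begin{rmk}
  The statement is due to Chernikov and Kaplan.
  Over models it is \cite[Corollary~3.13]{CK12}, obtained from the broom lemma \cite[Lemma~3.1]{CK12}, and over extension bases it follows from their Theorem~1.2.
  Arguments of the broom type also apply to Kim-forking in arbitrary theories \cite{KR23}, whereas the proof above depends on $\NTP_2$.
\end{rmk}

\section{The chain condition}
\label{sec:chain}

Fix any model $M\supseteq A$.

\subsection{Strict types}

\begin{dfn}
  A global type $q$ is \emph{strict} if it is $M$-invariant, and $B\ind_A e$ whenever $B\supseteq M$ and $e\vDash q|_B$.
\end{dfn}

Note that invariance is over $M$, while independence is over $A$.
The restriction of a strict type to a subtuple of its variables is strict.

\begin{lem}
  \label{lem:strict}
  For every tuple $e$, the type $\tp(e/A)$ has a strict global extension.
\end{lem}

\begin{proof}
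  Let $X\subseteq S_y(\M)$ be the compact set of $M$-invariant extensions of $\tp(e/A)$, and suppose that none of them is strict.
  Then each member of $X$ contains a formula $\chi(b,y)$ such that $\chi(z,y)\in L(A)$ and $\chi(z,e)$ forks over $A$.
  Finitely many such formulas cover $X$.
  Taking their disjunction, with the tuples $b$ concatenated, we get a single such formula $\chi(b,y)$ which belongs to every member of $X$.

  By Proposition~\ref{prp:quasi} there are $e_0,\dots,e_{t-1}$ realizing $\tp(e/A)$ such that $\bigwedge_{i<t}\chi(z,e_i)$ is inconsistent.
  Let $Q(y_0,\dots,y_{t-1})$ be a global $M$-invariant extension of $\tp(e_0\dots e_{t-1}/M)$.
  Its restriction to each $y_i$ lies in $X$, so $Q$ contains $\bigwedge_{i<t}\chi(b,y_i)$.
  But $Q$ also contains $\neg\exists z\bigwedge_{i<t}\chi(z,y_i)$.
\end{proof}

\begin{lem}
  \label{lem:rows}
  Let $q(y)$ be a global $M$-invariant type, $\psi(x,y)\in L$ and $k<\omega$.
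  Suppose that for every $B\supseteq M$ there are realizations $(d_j)_{j<\omega}$ of $q|_B$ such that $\{\psi(x,d_j)\}_{j<\omega}$ is $k$-inconsistent.
  Then $\psi$ is inconsistent along every Morley sequence of $q$ over $M$ of length $n(\psi,k)$.
\end{lem}

\begin{proof}
  Choose $n(\psi,k)$ rows in succession, each time applying the hypothesis to $M$ together with the parameters of the earlier rows.
  By the choice of $n(\psi,k)$, some path is inconsistent.
  Its parameters form a Morley sequence of $q$ over $M$, and all such sequences of this length have the same type.
\end{proof}

\begin{cor}[Kim's lemma]
  \label{cor:kim}
  Suppose that $\psi(x,d)$ $k$-divides over $A$, and that $q$ is a strict extension of $\tp(d/A)$.
  Then $\psi$ is inconsistent along every Morley sequence of $q$ over $M$ of length $n(\psi,k)$.
\end{cor}

\begin{proof}
  Let $B\supseteq M$ and $d'\vDash q|_B$.
  Then $\psi(x,d')$ $k$-divides over $A$ and $B\ind_A d'$.
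  By Fact~\ref{fct:basic}(\ref{it:indisc}), this is witnessed by a $B$-indiscernible sequence starting with $d'$.
  All its terms realize $q|_B$, so Lemma~\ref{lem:rows} applies.
\end{proof}

\begin{rmk}
  For $A=M$, strict types are the strictly invariant types of \cite{CK12}.
  The proof of Lemma~\ref{lem:strict} follows that of \cite[Proposition~3.7]{CK12}.
  Lemma~\ref{lem:rows} and Corollary~\ref{cor:kim} are finite versions of the arguments in \cite[Lemmas 3.12 and 3.14]{CK12}.
\end{rmk}

\subsection{Proof of the chain condition}

\begin{thm}
  \label{thm:chain}
  Let $(a_j)_{j<\omega}$ be indiscernible over $A$, and let $\varphi(x,y)\in L(A)$.
  If $\varphi(x,a_0)\wedge\varphi(x,a_1)$ forks over $A$, then $\varphi(x,a_0)$ divides over $A$.
\end{thm}

\begin{proof}
  We may assume that $\varphi\in L$ and that the tuples $a_j$ are finite.
  Write
  \[
    \varphi(x,a_0)\wedge\varphi(x,a_1)\vdash\bigvee_{l<m}\psi_l(x,d_l),
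  \]
  where each $\psi_l(x,d_l)$ $k$-divides over $A$.
  Put $d=d_0\dots d_{m-1}$ and
  \[
    r=m\cdot\max_{l<m}n(\psi_l,k),
    \qquad
    \varphi^r(x,y_0\dots y_{r-1})=\bigwedge_{i<r}\varphi(x,y_i).
  \]

  Extend $(a_j)$ to an $A$-indiscernible sequence of length $\kappa>2^{2^{|M|+|T|}}$.
  For $j<j'<\kappa$ choose $d^{jj'}$ with $a_ja_{j'}d^{jj'}\equiv_A a_0a_1d$.
  Let $e$ be the concatenation of all the $a_j$ and all the $d^{jj'}$, and let $q$ be a strict extension of $\tp(e/A)$, given by Lemma~\ref{lem:strict}.
  By Fact~\ref{fct:basic}(\ref{it:inv}) there is an infinite $J\subseteq\kappa$ such that the restrictions of $q$ to the variables of $a_j$, for $j\in J$, are all the same $M$-invariant type $p(y)$.

  We check the hypothesis of Lemma~\ref{lem:rows} for the type $p^{(r)}$, the formula $\varphi^r$ and the number $2$.
  Given $B\supseteq M$, take a Morley sequence $(e_i)_{i<r}$ of $q$ over $B$.
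  Denote by $a_{ij}$ and $d^{jj'}_{il}$ the subtuples of $e_i$ corresponding to $a_j$ and $d^{jj'}_l$.
  For each $j\in J$, the column $c_j=(a_{ij})_{i<r}$ realizes $p^{(r)}|_B$.

  Suppose that some tuple satisfies $\varphi^r(x,c_j)\wedge\varphi^r(x,c_{j'})$, where $j<j'$.
  For each $i<r$ it satisfies $\varphi(x,a_{ij})\wedge\varphi(x,a_{ij'})$, and hence one of the formulas $\psi_l(x,d^{jj'}_{il})$.
  By the choice of $r$, the same $l$ occurs for at least $n(\psi_l,k)$ values of $i$.
  The corresponding tuples $d^{jj'}_{il}$ form a Morley sequence over $M$ of a restriction of $q$, which is a strict extension of $\tp(d_l/A)$.
  This contradicts Corollary~\ref{cor:kim}.
  Hence $\{\varphi^r(x,c_j)\}_{j\in J}$ is $2$-inconsistent, as required.

  Now take an infinite Morley sequence of $p$ over $M$.
  Cut into blocks of length $r$, it is a Morley sequence of $p^{(r)}$, so by Lemma~\ref{lem:rows} the formula $\varphi$ is inconsistent along it.
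  It is an $A$-indiscernible sequence in $\tp(a_0/A)$, so $\varphi(x,a_0)$ divides over $A$.
\end{proof}

\begin{cor}
  \label{cor:chain}
  \leavevmode
  \begin{enumerate}
  \item \label{it:chain}
    Forking satisfies the chain condition over $A$: if $(a_j)_{j<\omega}$ is $A$-indiscernible and $\varphi(x,a_0)$ does not fork over $A$, then neither does $\varphi(x,a_0)\wedge\varphi(x,a_1)$.
  \item \label{it:forkdiv}
    Forking and dividing over $A$ coincide.
  \end{enumerate}
\end{cor}

\begin{proof}
  The first item holds because dividing implies forking.
  For the second, apply Theorem~\ref{thm:chain} to a constant sequence.
\end{proof}

\begin{rmk}
  Item (\ref{it:chain}) is \cite[Theorem~2.9]{BC14}, and item (\ref{it:forkdiv}) is part of \cite[Theorem~1.2]{CK12}.
  Taking a strict Morley sequence of copies of $(a_j)$, and grouping rows by means of $\varphi^r$, are ideas from \cite{BC14}.
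  The pigeonhole principle is used to equalize invariant types in \cite[Lemma~3.12]{CK12}.
  Here it is applied to the coordinates of a strict type, so that every path through the columns $c_j$, $j\in J$, is a Morley sequence of the one type $p$.
  This is what makes array dividing unnecessary.
  We do not reprove the equality of dividing and array dividing over arbitrary sets \cite[Corollary~1.8]{BC14}.
\end{rmk}

\section{The independence theorem}
\label{sec:independence}

Recall that $b$ and $b'$ have the same \emph{Lascar type} over $A$, written $b\equiv^{\mathrm{L}}_A b'$, if there are $b=b_0,\dots,b_n=b'$ such that each pair $b_i,b_{i+1}$ starts an $A$-indiscernible sequence.

\begin{lem}
  \label{lem:pairs}
  Suppose that $b,b'$ start an $A$-indiscernible sequence and that $a\ind_A bb'$.
  Then there is an $A$-indiscernible sequence $(a_jb_j)_{j<\omega}$ with $a_0=a$, $b_0=b$ and $b_1=b'$.
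\end{lem}

\begin{proof}
  Let $(b_j)_{j<\omega}$ be $A$-indiscernible and start with $b,b'$.
  Its tail $(b_j)_{j\geq1}$ is $Ab$-indiscernible, and $a\ind_{Ab}b'$ by Fact~\ref{fct:basic}(\ref{it:base}).
  By Fact~\ref{fct:basic}(\ref{it:indisc}) we may move the tail over $Abb'$ to make it $Aab$-indiscernible.
  For each $i$ choose $a_i$ with $a_ib_ib_{i+1}\dots\equiv_A ab_0b_1\dots$.
  Then $a_ib_ib_j\equiv_A abb'$ whenever $i<j$.
  By Ramsey's theorem and compactness there is an $A$-indiscernible sequence with the same property, and an automorphism over $A$ gives it the required first terms.
\end{proof}

\begin{thm}
  \label{thm:independence}
  Let $A$ be an extension base in an $\NTP_2$ theory.
  If
  \[
    c\ind_A ab,\qquad a\ind_A bb',\qquad b\equiv^{\mathrm{L}}_A b',
  \]
  then some $c'$ satisfies
  \[
    c'\ind_A ab',\qquad c'a\equiv_A ca,\qquad c'b'\equiv_A cb.
  \]
\end{thm}

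\begin{proof}
  Let $p(x,y)=\tp(ca/A)$ and $q(x,z)=\tp(cb/A)$.
  By Fact~\ref{fct:basic}(\ref{it:ext}), it suffices to show that $p(x,a)\cup q(x,b')$ does not fork over $A$.
  Let $b=b_0,\dots,b_n=b'$ witness that $b\equiv^{\mathrm{L}}_A b'$.
  By the same fact, after moving these tuples over $Abb'$ we have $a\ind_A b_0\dots b_n$.

  We show by induction on $i\leq n$ that $p(x,a)\cup q(x,b_i)$ does not fork over $A$.
  For $i=0$ it is contained in $\tp(c/Aab)$.
  Assume it for some $i<n$.
  Lemma~\ref{lem:pairs} gives an $A$-indiscernible sequence whose first two terms are $ab_i$ and $a^*b_{i+1}$, for some $a^*$.
  Let $\alpha(x,y)\in p$ and $\beta(x,z)\in q$.
  Since $\alpha(x,a)\wedge\beta(x,b_i)$ does not fork over $A$, by Corollary~\ref{cor:chain}(\ref{it:chain}) neither does
  \[
    \alpha(x,a)\wedge\beta(x,b_i)\wedge\alpha(x,a^*)\wedge\beta(x,b_{i+1}).
  \]
  In particular $\alpha(x,a)\wedge\beta(x,b_{i+1})$ does not fork over $A$.
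  As $p$ and $q$ are closed under conjunction, this completes the induction.
\end{proof}

\begin{rmk}
  This is \cite[Theorem~3.3]{BC14}, with the same hypotheses and conclusion.
  Its deduction from the chain condition, including Lemma~\ref{lem:pairs}, is the one given there.
  For its consequences on Lascar types, see \cite[Section~3]{BC14} and \cite[Section~2]{Sim17}.
\end{rmk}

\begin{thebibliography}{She80}

\bibitem[Adl14]{Adl14}
Hans \textsc{Adler}, \emph{Kim's lemma for NTP$_2$ theories: a simpler proof of a result by Chernikov and Kaplan},
Rendiconti del Seminario Matematico, Universit\`a e Politecnico di Torino \textbf{72} (2014).

\bibitem[BC14]{BC14}
Ita\"i \textsc{Ben Yaacov} and Artem \textsc{Chernikov}, \emph{An independence theorem for NTP$_2$ theories},
Journal of Symbolic Logic \textbf{79} (2014), no.~1, 135--153, arXiv:1207.0289.

\bibitem[CK12]{CK12}
Artem \textsc{Chernikov} and Itay \textsc{Kaplan}, \emph{Forking and dividing in NTP$_2$ theories},
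Journal of Symbolic Logic \textbf{77} (2012), no.~1, 1--20, arXiv:0906.2806.

\bibitem[KR23]{KR23}
Alex \textsc{Kruckman} and Nicholas \textsc{Ramsey}, \emph{A new Kim's lemma},
2023, arXiv:2309.02718.

\bibitem[She80]{She80}
Saharon \textsc{Shelah}, \emph{Simple unstable theories},
Annals of Mathematical Logic \textbf{19} (1980), no.~3, 177--203.

\bibitem[Sim15]{Sim15}
Pierre \textsc{Simon}, \emph{A guide to NIP theories},
Lecture Notes in Logic, Cambridge University Press, 2015.

\bibitem[Sim17]{Sim17}
Pierre \textsc{Simon}, \emph{On amalgamation in NTP$_2$ theories and generically simple generics},
2017, arXiv:1708.00182.

\end{thebibliography}

\end{document}
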